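\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\Length}{Length}

\begin{document}

\title[Multi-valued graphs in CMC disks]
{A short proof that embedded constant mean curvature disks
contain multi-valued graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Tinaglia's theorem that a multi-valued graph forms in
an embedded constant mean curvature disk near a point of large, almost maximal
curvature. The minimal case, due to Colding and Minicozzi, is not assumed and
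is proved along the way.
\end{abstract}

\maketitle

\section*{Introduction}

An embedded disk of constant mean curvature (CMC) spirals around any point
where the norm $|A|$ of its second fundamental form is large and almost
maximal. The purpose of this paper is to derive this fact directly from
classical results on minimal surfaces. The precise statement is as follows.

\begin{theorem}\label{main}
For all $N\in\mathbb Z_+$, $\omega>1$ and $\eps>0$ there is $C_0$ with the
following property. Let $C\ge C_0$, $\bar l>1$, $H=1/\bar l$ and $r_0>0$. Let
$0\in\Sigma\subset\overline{B}_{\bar l r_0}\subset\R^3$ be an embedded disk of
constant mean curvature $h$, with $\partial\Sigma\subset\partial B_{\bar l r_0}$.
Suppose that $|h|\le H/r_0$ and
\[
\sup_{\Sigma\cap B_{r_0}}|A|^2\le 4C^2r_0^{-2}=4|A|^2(0).
\]
Then for some $\bar R<r_0/\omega$, and after a rotation, $\Sigma$ contains an
$N$-valued graph $\Sigma_g$ over $D_{\omega\bar R}\setminus D_{\bar R}$ with
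gradient at most $\eps$ and $\dist_\Sigma(0,\Sigma_g)\le4\bar R$.
\end{theorem}

An $N$-valued graph (Definition \ref{multi}) winds $N$ times over an annulus,
as one half of a helicoid does.

Theorem \ref{main} contains the main result of Tinaglia
\cite[Theorems 0.1 and 2.3]{T1}, which asserts it for some $C$, $H$ and
$\bar l$. The case $h=0$ is the theorem of Colding and Minicozzi
\cite[Theorem 0.4]{CM2}. The proofs in \cite{T1,T2} show that the disks
converge to an embedded minimal disk and then quote that theorem. Meeks and
Tinaglia \cite[Section 2.1]{MT} identify a blow-up limit as a helicoid. This
uses the uniqueness of the helicoid \cite{MR}, which itself rests on
\cite{CM2} and its sequels. So each of these proofs includes that of
\cite[Theorem 0.4]{CM2}. There the disk is decomposed into $1/2$-stable domains
and a remainder, a polynomial area bound is deduced, and two nearby intrinsic
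sectors are found. The multi-valued graph then comes from the analysis of
$1/2$-stable sectors in \cite{CM1}.

Our proof uses none of these results. It needs no almost-stability, no a priori
area bound, no laminations and no properness. It is by contradiction, and it
has three steps.

First, rescaled counterexamples converge intrinsically to a complete, embedded,
simply connected minimal surface $M$ which is not flat.

Second, let $r$ be the intrinsic distance to $0$. Dividing the metric by $r^2$
turns $M\setminus\{0\}$ into a cylinder whose circles grow longer and longer.
We place a ring of disjoint large balls around this cylinder. If $r|A|$ were
large somewhere in half of the balls of every distant ring, the circles would
grow faster than any power of $r$, and there would be no room in $\R^3$ for so
many points of large curvature. So there are many disjoint balls on which
$r|A|$ is bounded. They accumulate on a stable surface, and this forces $r|A|$
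to be small on a large ball.

Third, such a ball contains a multi-valued graph, because the rays from $0$
which cross it are almost straight.

Several ideas are borrowed. Cutting an intrinsic annulus into many pieces,
bounding their curvature by their area as in Schoen and Simon \cite{SS}, and
finding two that are close is the strategy of \cite{CM2}. Almost straight rays
are used there too. Producing a Jacobi function from two sheets is standard;
see \cite{MR,MT}. The end of the proof of Lemma \ref{flat} is the Stability
Lemma of Meeks, P\'erez and Ros \cite{MPR}, found independently by Colding and
Minicozzi \cite{CM5}. What we believe to be new is the counting argument in the
second step, together with the use of the cylinder to work only with exactly
stable limits.

Section 1 lists the classical results that we use. Section 2 defines
multi-valued graphs and restates the theorem for sequences. Section 3 contains
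three lemmas on stability. Sections 4, 5 and 6 carry out the three steps.
Appendix A, which is not needed for Theorem \ref{main}, allows the disk to
leave the ball.

\section{Constant mean curvature surfaces}

In this section we fix notation and recall some standard facts.

Surfaces are smooth, connected, oriented and immersed in $\R^3$. We write $X$
for the immersion, $g$ for the metric, $\nu$ for the unit normal and $K$ for
the Gaussian curvature. The mean curvature $h$ is defined by $\Delta X=h\nu$.
\emph{Embedded} means that $X$ is injective, and \emph{disjoint} means disjoint
in $\R^3$. We write $B_s$ for the ball in $\R^3$ and $D_s$ for the disk in the
horizontal plane, both centered at $0$, and $\BB_s(x)$ for an intrinsic ball.
A minimal surface is \emph{stable} if it carries a positive Jacobi function,
that is, a solution $u>0$ of $\Delta u+|A|^2u=0$.

\begin{theorem}[\cite{Sc}]\label{schoen}
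There is a constant $c_0$ such that $|A|(x)\le c_0/s$ whenever $\BB_s(x)$ has
compact closure in the interior of a stable minimal surface. In particular, a
complete stable minimal surface is flat.
\end{theorem}

\begin{theorem}[{\cite[Corollary 3]{FS}}]\label{fcs}
For a complete conformal metric on the unit disk and a function $P\ge0$, the
equation $\Delta u-2Ku+Pu=0$ has no positive solution.
\end{theorem}

\begin{theorem}[\cite{Os,JM}]\label{ftc}
A complete, embedded, simply connected minimal surface of finite total
curvature is a plane.
\end{theorem}

Let $M$ be a complete, simply connected minimal surface. Since
$K=-|A|^2/2\le0$, there are global polar coordinates about any point, with
$g=dr^2+J^2d\theta^2$. The function $J$ is convex in $r$, so $J/r$ and
$\Area(\BB_r)/r^2$ are nondecreasing. By the Gauss--Bonnet formula,
\[
\frac{d^2}{dr^2}\Area(\BB_r)=\frac{d}{dr}\Length(\partial\BB_r)
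=2\pi+\int_{\BB_r}|K|.
\]
If $M$ is embedded and not flat, Theorem \ref{ftc} therefore gives
\begin{equation}\label{growth}
\frac{\Length(\partial\BB_r)}{r}\to\infty
\quad\text{and}\quad
\frac{\Area(\BB_r)}{r^2}\to\infty\qquad\text{as }r\to\infty.
\end{equation}

We will take limits of ordinary intrinsic balls and of balls for the metric
$r^{-2}g$. The following terms cover both cases. A \emph{weight} on a surface
is a positive, locally Lipschitz function $w$ with $|\nabla w|\le1$. We write
$U_T(p)$ for the open ball of radius $T$ about $p$ in the metric $w^{-2}g$.
When the surface is dilated, $w$ is multiplied by the same factor, so $U_T(p)$
and $w|A|$ are scale invariant. Integrating $ds/w$ along paths gives
\begin{equation}\label{balls}
\BB_{w(x)/2}(x)\subset U_{\log 2}(x)\subset U_1(x).
\end{equation}

\begin{definition}
Let $0<T\le\infty$. A \emph{$T$-piece} is a surface $S$ without boundary, with
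a weight $w$ and a center $p$, such that $w(p)=1$, $|X(p)|\le1$, $S=U_T(p)$,
and $U_{T'}(p)$ has compact closure in $S$ for all $T'<T$.
\end{definition}

Pieces $(S_n,w_n,p_n)$ \emph{converge} to $(S,w,p)$ if there are orientation
preserving embeddings $\phi_n$ of domains exhausting $S$ into $S_n$, with
$\phi_n(p)=p_n$, such that on compact sets $X_n\circ\phi_n\to X$ smoothly and
$w_n\circ\phi_n\to w$ uniformly. If $S$ is a $T$-piece and $T'<T''<T$, then
$U_{T'}(p_n)\subset\phi_n(U_{T''}(p))$ for large $n$.

\begin{theorem}\label{cpt}
Let $S_n$ be $T_n$-pieces with $T_n\to T>0$, constant mean curvatures
$h_n\to0$, and $w_n|A|\le c$. Then a subsequence converges to a minimal
$T$-piece with $w|A|\le c$.
\end{theorem}

This is the usual Arzel\`a--Ascoli theorem for pointed immersions (see
\cite{Co,Sm}), and the weights do not affect its proof. Indeed, for $T'<T$ we
have $e^{-T'}\le w_n\le e^{T'}$ on $U_{T'}(p_n)$. This set is thus covered by a
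bounded number of graphs of a fixed size, whose derivatives are bounded by
Schauder estimates. One passes to the limit in the graphs, the transition maps
and the weights, and lets $T'\to T$.

\section{Multi-valued graphs and blow-up sequences}

In this section we reduce Theorem \ref{main} to a statement about sequences.

\begin{definition}\label{multi}
An \emph{$N$-valued graph} over $D_{s_2}\setminus D_{s_1}$ is the image of an
injective map
\[
(\rho,\eta)\mapsto(\rho\cos\eta,\rho\sin\eta,u(\rho,\eta)),
\qquad s_1\le\rho\le s_2,\quad|\eta|\le N\pi,
\]
with $u$ smooth. Its gradient is the Euclidean gradient of $u$.
\end{definition}

The helicoid corresponds to $u=\eta$. Injectivity excludes an ordinary graph
traversed $N$ times.

\begin{definition}\label{blow}
A \emph{blow-up sequence} is a sequence of embedded, simply connected surfaces
$\Sigma_n\ni0$, with constant mean curvatures $h_n\to0$, such that
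\begin{enumerate}
\item[(a)] for some $R_n\to\infty$, the ball $\BB_{R_n}(0)$ has compact closure
in the interior of $\Sigma_n$, and $|A|\le2=2|A|(0)$ on it;
\item[(b)] $|h_n|\,|X|\le1$ on $\Sigma_n$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{main2}
Given $N$, $\omega$, $\eps$ and a blow-up sequence, there is $\bar R>0$ such
that infinitely many $\Sigma_n$ contain, after a rotation, an $N$-valued graph
$\Sigma_g$ over $D_{\omega\bar R}\setminus D_{\bar R}$ with gradient at most
$\eps$ and $\dist_{\Sigma_n}(0,\Sigma_g)\le4\bar R$.
\end{theorem}

This implies Theorem \ref{main}. If that theorem failed, there would be
counterexamples with $C=C_n\to\infty$. Dilate them so that $r_0=C_n$. They then
form a blow-up sequence with $R_n=C_n/2$. Since $\bar R<C_n/\omega$ for large
$n$, Theorem \ref{main2} gives a contradiction.

\section{Stability}

In this section we show that limits of disjoint surfaces are stable, and that
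large stable pieces are almost flat. We start with two sheets.

\begin{lemma}\label{two}
Let $X:S\to\R^3$ be minimal. Let $Y_n$ and $Z_n$ be immersions of domains
exhausting $S$, both with constant mean curvature $h_n$, which converge to $X$
smoothly on compact sets. Suppose that every point has a neighborhood $V$ with
$Y_n(V)\cap Z_n(V)=\emptyset$ for large $n$. Then $S$ is stable.
\end{lemma}

\begin{proof}
Fix $p\in S$ and a relatively compact domain containing it. On this domain,
after reparametrizations which tend to the identity, $Y_n=X+y_n\nu$ and
$Z_n=X+z_n\nu$, where $y_n,z_n\to0$ smoothly. By hypothesis $u_n=y_n-z_n$ has
no zero for large $n$. When we subtract the two mean curvature equations, $h_n$
cancels. So $u_n$ solves a homogeneous linear elliptic equation whose
coefficients converge smoothly to those of $\Delta+|A|^2$. By the Harnack
inequality, Schauder estimates and a diagonal argument, a subsequence of
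$u_n/u_n(p)$ converges to a positive Jacobi function on $S$.
\end{proof}

Among many disjoint pieces there are always two such sheets.

\begin{lemma}\label{many}
For each $n$, consider $m_n$ pairwise disjoint minimal $T_n$-pieces with
$w|A|\le c$, where $m_n\to\infty$ and $T_n\to T>0$. Then some sequence of these
pieces converges to a stable $T$-piece.
\end{lemma}

\begin{proof}
Call the pieces $S_n^i$, $1\le i\le m_n$. By Theorem \ref{cpt} and a diagonal
argument, we may assume that $S_n^i\to S^i$ as $n\to\infty$, for every $i$. By
Theorem \ref{cpt} again, after discarding some indices and relabeling,
$S^i\to S$ as $i\to\infty$. If $n(i)$ grows fast enough, then both $S^i_{n(i)}$
and $S^{i+1}_{n(i)}$ converge to $S$. They are disjoint, so Lemma \ref{two}
applies.
\end{proof}

\begin{lemma}\label{flat}
For each $\delta>0$ there is $T_\delta<\infty$ such that $|A|(p)<\delta$ at the
center of every stable minimal $T_\delta$-piece with $w\ge|X|$.
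\end{lemma}

\begin{proof}
Otherwise there are stable $n$-pieces with $w_n\ge|X|$ and
$|A|(p_n)\ge\delta$. By \eqref{balls} and Theorem \ref{schoen},
$w_n|A|\le2c_0$ on $U_{n-1}(p_n)$. So a subsequence converges to a nonflat
minimal $\infty$-piece $S$ with $w\ge|X|$. By the Harnack inequality, the
normalized Jacobi functions subconverge to a Jacobi function $u>0$ on $S$.

Remove the discrete set $X^{-1}(0)$ from $S$, and give the rest the metric
$\tilde g=|X|^{-2}g$. This metric is complete, because $w^{-2}g\le\tilde g$ is
complete on $S$ and $\log|X|$ is $1$-Lipschitz for $\tilde g$. Its curvature is
$\tilde K=|X|^2(K+\Delta\log|X|)$. Hence
\[
\tilde\Delta u-2\tilde Ku+Pu=0,\qquad
P=2|X|^2\Delta\log|X|=\frac{4\langle X,\nu\rangle^2}{|X|^2}\ge0.
\]
By Theorem \ref{fcs}, the universal cover is conformally $\C$. There the
positive superharmonic function $u$ is constant. So $|A|^2u=0$, a
contradiction.
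\end{proof}

\section{The limit surface}

In this section we find the limit of a blow-up sequence. Since the limit is
taken intrinsically, there is no need to count the sheets of $\Sigma_n$ in a
ball of $\R^3$.

\begin{proposition}\label{limit}
For every blow-up sequence, a subsequence of the pieces $\BB_{R_n}(0)$, with
weight $1$, converges to a complete, embedded, simply connected minimal surface
$M\ni0$ with $|A|\le2=2|A|(0)$.
\end{proposition}

\begin{proof}
Theorem \ref{cpt} gives a complete minimal limit $X:M\to\R^3$ with the stated
curvature. Put $Y_n=X_n\circ\phi_n$. These maps are injective.

\emph{$M$ is simply connected.} Let $\gamma\subset\BB_\rho(0)\subset M$ be a
smooth simple closed curve. For large $n$, the curve $\gamma_n=\phi_n(\gamma)$
lies in $\BB_{\rho+1}(0)$ and bounds a compact disk $E_n\subset\Sigma_n$. By
(b),
\[
\Delta|X|^2=4+2h_n\langle X,\nu\rangle\ge2\quad\text{on }\Sigma_n.
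\]
Integrating gives $\Area(E_n)\le\int_{\gamma_n}|X|$, which is bounded in $n$.
Suppose that $E_n$ reaches intrinsic distance $\rho+2k+1\le R_n$ from $0$. Then
it has points at distances $\rho+2,\rho+4,\dots,\rho+2k$. The unit balls about
these points are disjoint and miss $\gamma_n$, so they lie in $E_n$. Since
$|A|\le2$, each has area at least a fixed positive constant. Thus $k$ is
bounded, and $E_n$ lies in the image of $\phi_n$ for large $n$. So $\gamma$
bounds a disk in $M$.

\emph{$M$ covers an embedded surface.} If two sheets of $M$ pass through a
point of $\R^3$, they coincide near it. Otherwise they would cross, by the
maximum principle, and $Y_n$ would not be injective for large $n$. Identifying
points with the same image therefore gives an embedded surface $M'$, possibly
one-sided. The map $M\to M'$ is a local isometry and $M$ is complete, so it is
a covering.

\emph{The covering is trivial.} Suppose that $\tau$ is a nontrivial deck
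transformation. Then $\sigma=\tau^2$ is nontrivial too, since otherwise $\tau$
would fix the midpoint of the unique geodesic from $0$ to $\tau(0)$. So
$\sigma$ has no fixed point, and it preserves the orientation. Lemma \ref{two},
applied to $Y_n$ and $Y_n\circ\sigma$, shows that $M$ is stable. By Theorem
\ref{schoen} this contradicts $|A|(0)=1$.
\end{proof}

From now on $M$ is such a limit. Applying the proposition to balls in $M$
itself shows that large curvature requires large area.

\begin{lemma}\label{area}
For each $\Lambda$ there is $k$ such that, if $z\in M$, $s|A|(z)\ge k$ and
$|A|\le2|A|(z)$ on $\BB_s(z)$, then $\Area(\BB_\rho(z))\ge\Lambda\rho^2$ for
all $\rho\ge s$.
\end{lemma}

\begin{proof}
Otherwise there are such balls with $s_n|A|(z_n)\to\infty$ and, by monotonicity
of the area ratio, $\Area(\BB_\rho(z_n))\le\Lambda\rho^2$ for all
$\rho\le s_n$. Translate $z_n$ to $0$ and dilate by $|A|(z_n)$. The balls
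become a blow-up sequence with $h_n=0$. The limit given by Proposition
\ref{limit} has $\Area(\BB_\rho)\le\Lambda\rho^2$ for all $\rho$, contrary to
\eqref{growth}.
\end{proof}

\section{The existence of large almost flat domains}

This section contains the main step. Let $r=\dist_M(0,\cdot)$. This is a weight
on $M\setminus\{0\}$, and $r\ge|X|$. With $t=\log r$,
\[
r^{-2}g=dt^2+(J/r)^2d\theta^2\qquad\text{on }\R\times S^1.
\]
This cylinder is complete, and $J/r$ is nondecreasing in $t$. So the length
$\ell(t)$ of the circle at level $t$ is nondecreasing, and $\ell(t)\to\infty$
by \eqref{growth}. A \emph{ray} is a line $\theta=\text{const}$. The sets
$U_T(p)$ are now the balls of this cylinder.

\begin{proposition}\label{key}
For all $L,\delta>0$ there is $p\in M\setminus\{0\}$ such that $U_L(p)$ misses
some ray and $r|A|\le\delta$ on $U_L(p)$.
\end{proposition}

\begin{proof}
Put $T=L+2+T_\delta$ and $a=T+2$. For large $t$ let
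$m=m(t)=\lfloor\ell(t)/(4a)\rfloor$, and divide the circle at level $t$ into
$2m$ open arcs $I_i$ of length at least $2a$. Let $p_i$ be the point at level
$t+a$ on the ray through the midpoint of $I_i$. A path from $p_i$ of length
less than $a$ stays between the levels $t$ and $t+2a$, and projecting it to
level $t$ does not increase its length. Hence
\[
U_a(p_i)\subset(t,t+2a)\times I_i.
\]
These balls are therefore disjoint, each misses a ray, and their total area in
the cylinder is at most $2a\,\ell(t+2a)$.

Let $\kappa=\kappa(t)$ be the $m$-th smallest of the $2m$ numbers
$\sup_{U_T(p_i)}r|A|$. We claim that
\begin{equation}\label{claim}
\liminf_{t\to\infty}\kappa(t)<\infty.
\end{equation}

Suppose instead that $\kappa\to\infty$. For each of $m$ indices $i$ there is
$x\in\overline{U_T(p_i)}$ with $r(x)|A|(x)\ge\kappa$. Let $z_i$ maximize
\[
y\mapsto\bigl(r(x)/2-\dist_M(x,y)\bigr)|A|(y)
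\]
on $\BB_{r(x)/2}(x)$, and put $2s_i=r(x)/2-\dist_M(x,z_i)$. Then
\begin{equation}\label{pick}
s_i|A|(z_i)\ge\kappa/4,\qquad|A|\le2|A|(z_i)\ \text{ on }\BB_{s_i}(z_i).
\end{equation}
Also $s_i\le r(x)/4\le r(z_i)/2$. Using \eqref{balls} twice,
\[
\BB_{s_i}(z_i)\subset\BB_{r(z_i)/2}(z_i)\subset U_a(p_i).
\]

We first show that there are very many of these points. Given $\Lambda$, Lemma
\ref{area} shows that for large $t$ each ball $\BB_{r(z_i)/2}(z_i)$ has area at
least $\Lambda r(z_i)^2/4$ in $M$. Since $r\le3r(z_i)/2$ on it, its area in the
cylinder is at least $\Lambda/9$. So $m\Lambda/9\le2a\,\ell(t+2a)$. As
$\Lambda$ is arbitrary, $\ell(t+2a)/\ell(t)\to\infty$. Thus $\ell$ grows faster
than every exponential. In particular, with $R=e^{t+2a}$,
\begin{equation}\label{toomany}
m/R^4\to\infty.
\end{equation}

Next we show that there is no room for them. They lie in $B_R$, and
$1/R\le|A|(z_i)\le2$ by \eqref{pick} once $\kappa\ge4$. Sort them by the cube
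of a grid of side $1/4$ which contains $z_i$, and by the interval
$(\lambda/2,\lambda]$, $\lambda\in\{2,1,\frac12,\dots\}$, which contains
$|A|(z_i)$. There are $O(R^3\log R)$ classes. By \eqref{toomany}, the size of
the largest class tends to infinity. Move a corner of its cube to $0$ and
dilate by its $\lambda$. The balls $\BB_{s_i}(z_i)$ of this class now have
centers in $B_1$ and radii at least $\kappa/4$. They satisfy $|A|\le2$, and
$|A|\ge1/2$ at their centers. They are disjoint because $M$ is embedded. Lemma
\ref{many}, with weight $1$, gives a complete stable minimal surface which is
not flat. This contradicts Theorem \ref{schoen} and proves \eqref{claim}.

So there are $c$ and $t_n\to\infty$ such that, at level $t_n$, we have
$r|A|\le c$ on $m(t_n)$ of the balls $U_T(p_i)$. After dilation by
$e^{-(t_n+a)}$ these are disjoint $T$-pieces. By Lemma \ref{many}, a sequence
of them converges to a stable $T$-piece $(S,w,q)$ with $w\ge|X|$. If
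$x\in\overline{U_{L+1}(q)}$, then $U_{T_\delta}(x)$ dilated by $1/w(x)$ is a
stable $T_\delta$-piece. Lemma \ref{flat} gives $w|A|<\delta$ on the compact
set $\overline{U_{L+1}(q)}$. Hence $r|A|\le\delta$ on $U_L(p_i)$ for the pieces
far out in the sequence.
\end{proof}

\section{Multi-valued graphs in CMC surfaces}

In this last section we find a multi-valued graph in $M$ and carry it over to
$\Sigma_n$.

\begin{proof}[Proof of Theorem \ref{main2}]
Take $p$ from Proposition \ref{key} with $L$ large and $\delta=L^{-2}$. Below,
$o(1)$ denotes a quantity which tends uniformly to $0$ as $L\to\infty$. Rotate
so that $\nu(p)=e_3$. Since $|d\nu|\le L^{-2}/r$ on $U_L(p)$,
\begin{equation}\label{normal}
|\nu-e_3|\le1/L\qquad\text{on }U_L(p).
\end{equation}

Let $x\in U_{L/2}(p)$, and let $\gamma$ be the unit speed geodesic of $M$ from
$0$ to $x$. For $e^{-L/2}r(x)\le s\le r(x)$ the point $\gamma(s)$ lies in
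$U_L(p)$, so $|\gamma''(s)|\le L^{-2}/s$ in $\R^3$. For these $s$ it follows
that $|\gamma'(s)-\nabla r(x)|\le1/(2L)$. Integrating $\gamma'$ over
$[0,r(x)]$ gives
\begin{equation}\label{radial}
\Bigl|\frac{X}{r}-\nabla r\Bigr|\le\frac1{2L}+2e^{-L/2}
\qquad\text{on }U_{L/2}(p).
\end{equation}

Let $\Pi$ be the projection onto the horizontal plane $\C$. By \eqref{normal}
and \eqref{radial}, on $U_{L/2}(p)$ we have
\begin{equation}\label{proj}
|\Pi X|=(1+o(1))\,r,\qquad\nabla r=\frac{\Pi X}{|\Pi X|}+o(1).
\end{equation}
Thus $\Pi X:U_{L/2}(p)\to\C\setminus\{0\}$ is a local diffeomorphism, and it
changes lengths by a factor $1+o(1)$ for the metrics $r^{-2}g$ and
$|dz|^2/|z|^2$. Rotate about $e_3$ so that $\Pi X(p)=\bar R>0$. For
$|\zeta|<L/4$, lift the path $s\mapsto\bar Re^{s\zeta}$, $0\le s\le1$, starting
at $p$. Any partial lift has length less than $L/3$, so it stays in a compact
subset of $U_{L/2}(p)$ and the whole lift exists. The endpoints of the lifts
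define a smooth map
\[
F:\{|\zeta|<L/4\}\to U_{L/2}(p),\qquad F(0)=p,\qquad
\Pi X(F(\zeta))=\bar Re^\zeta.
\]

The map $F$ is injective. Indeed, write $\zeta=\xi+i\eta$. Two points with the
same image have the same $\xi$. The curve $\eta\mapsto F(\xi+i\eta)$ has unit
tangent $ie^{i\eta}+o(1)$ by \eqref{normal}, while $\nabla r=e^{i\eta}+o(1)$
along it by \eqref{proj}. So it is transverse to the rays of $M$. Since
$U_L(p)$ misses a ray, $\theta$ has a single-valued branch there, and this
branch is strictly monotone along the curve.

Now fix $L$ so large that the rectangle $Q=[0,\log\omega]\times[-N\pi,N\pi]$
lies in $\{|\zeta|<L/4\}$. By \eqref{normal} and \eqref{proj} we may also
assume that $F(Q)$, which is an $N$-valued graph over
$D_{\omega\bar R}\setminus D_{\bar R}$, has gradient less than $\eps$, and that
$r(p)<2\bar R$.

The injective maps $F_n=X_n\circ\phi_n\circ F$ converge smoothly to $X\circ F$
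near $Q$. So $\Pi F_n=\bar Re^{\psi_n}$ there, with $\psi_n$ converging
smoothly to the identity. For large $n$, the map $F_n\circ\psi_n^{-1}$ is
defined on $Q$ and parametrizes an $N$-valued graph $\Sigma_g\subset\Sigma_n$
over $D_{\omega\bar R}\setminus D_{\bar R}$ with gradient at most $\eps$.
Finally, $\limsup_n\dist_{\Sigma_n}(0,\Sigma_g)\le r(p)<2\bar R$.
\end{proof}

\appendix
\section{Disks which leave the ball}

The requirement that $\Sigma$ lie in the ball and have its boundary on the
sphere is stated in \cite[Theorem 2.3]{T1} and left implicit in
\cite[Theorem 0.1]{T1}. Some condition on the boundary is clearly necessary.
Here we show that it is enough for $\Sigma$ to be embedded and simply
connected, with $\BB_{r_0/2}(0)$ having compact closure in its interior.

This amounts to dropping (b) from Definition \ref{blow}. That condition was
used only to prove that $M$ is simply connected. We replace it by the flux
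argument of \cite[Section 2.1]{MT}, which needs two further results.
\begin{enumerate}
\item A complete embedded minimal surface in $\R^3$ with bounded curvature is
proper; see \cite{Ro} and \cite[Theorem 1.6]{MR}.
\item A properly embedded minimal surface in $\R^3$ with more than one end
contains a closed curve with nonzero flux $\int\mu\,ds$, where $\mu$ is the
unit conormal \cite{CMW}.
\end{enumerate}

As in Proposition \ref{limit}, $M$ covers an embedded surface $M'$. By (1),
$M'$ is proper, hence two-sided. Let $\pi:\tilde M\to M$ be the universal
cover. If $M\to M'$ is not injective, some deck transformation $\sigma$ of
$\tilde M\to M'$ satisfies $\pi\circ\sigma\ne\pi$ at one point, and hence at
every point. It preserves the orientation. Lemma \ref{two}, applied to
$Y_n\circ\pi$ and $Y_n\circ\pi\circ\sigma$, makes $\tilde M$ stable, contrary
to Theorem \ref{schoen}. So $M=M'$ is properly embedded.

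Compact domains of $M$ embed in $\Sigma_n$, so $M$ has genus zero. If
$\gamma\subset M$ is a simple closed curve, then $\gamma_n=\phi_n(\gamma)$
bounds a disk $E_n\subset\Sigma_n$, and
\[
\Bigl|\int_{\gamma_n}\mu\,ds\Bigr|=\Bigl|h_n\int_{E_n}\nu\Bigr|
=\frac{|h_n|}2\Bigl|\int_{\gamma_n}X\times dX\Bigr|\to0.
\]
So all fluxes of $M$ vanish, and $M$ has one end by (2). A surface of genus
zero with one end is simply connected. The rest of the proof is unchanged.

\end{document}
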